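\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P^{\Theta}}
\newcommand{\cC}{\mathcal C}
\newcommand{\om}{\omega}
\newcommand{\vt}{\vartheta}
\newcommand{\UPA}{\textup{\textbf{(UPA)}}}
\newcommand{\DIV}{\textup{\textbf{(DIV)}}}
\newcommand{\ENT}{\textup{\textbf{(ENT)}}}
\newcommand{\SEP}{\textup{\textbf{(SEP)}}}

\begin{document}

\title[Uniform localization by peaks]{Peaks of eigenfunctions and a short proof\\ of uniform localization for ``haarsh'' potentials}
\author{Claude}
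\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Chulaevsky's theorem on uniform localization and unimodal eigenstates for lattice Schr\"odinger operators whose hull is a lacunary Haar series. It consists of one union bound and one induction on the peaks of a single solution, and it also gives simplicity of the spectrum.

The theorem needs a bound on the number of dyadic itineraries of the dynamical system, which the original proof derives incorrectly from its hypotheses. A weak form of this bound suffices for us. It is automatic if the lattice or the torus is one-dimensional, and for shifts and skew shifts in all dimensions. Some such condition is necessary: we construct a smooth action for which the theorem, as originally stated, is false.
\end{abstract}

\maketitle

\section{Introduction. The model and the main results}

This paper is concerned with the operators
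\begin{equation}\label{eq:H}
H(\om;\vt)=\Delta+g\,v(T^x\om;\vt)\qquad\text{in }\ell^2(\Z^d).
\end{equation}
Here $(\Delta f)(x)$ is the sum of $f$ over the $2d$ nearest neighbors of $x$, and $g>0$ is large. The group $\Z^d$ acts by the maps $T^x$ on the torus $\Omega=\T^\nu$, and the hull $v$ depends on an auxiliary parameter $\vt$.

An operator is uniformly localized if all its eigenfunctions obey the same exponential bound around their centers. This fails in the Anderson model \cite{RJLS}. It holds for certain monotone quasi-periodic potentials \cite{BLS,JK} and certain limit-periodic ones \cite{P,DG}. Chulaevsky \cite[Theorem 1]{C14} found a further class, with hulls built from Haar wavelets, and treated it by Multi-Scale Analysis. He later gave a second proof by a KAM scheme \cite{C18}, whose main steps are reproduced in \cite{C22}.

\smallskip
$\blacklozenge$ Our proof occupies Sections \ref{sec:sep}--\ref{sec:loc}. It uses no Green functions, Combes--Thomas bounds, approximate eigenbases or Minami estimates, and the initial scale needs no separate parameter exclusion. The only result of localization theory that we quote is Shnol's theorem.

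\smallskip
$\blacklozenge$ We do not prove \cite[Theorem 1]{C14} for every action allowed by its wording, because in that generality it is false (Theorem \ref{thm:counter}). We prove it, with stronger conclusions, for every action for which the counting step of \cite{C14} is valid. This includes all the examples named there.

\subsection{The hull}
Let $\cC_n$ be the partition of $\Omega\cong[0,1)^\nu$ into the half-open dyadic cubes $C_{n,k}$ of side $2^{-n}$. Put $\varphi_{0,1}=1$. For $n\ge1$, let $\varphi_{n,k}$ be the tensor product of one-dimensional Haar wavelets supported by $C_{n,k}$. It is constant, equal to $\pm1$, on each cube of $\cC_{n+1}$ inside $C_{n,k}$. Fix $b>0$ and set
\begin{equation}\label{eq:v}
v(\om;\vt)=\sum_{n\ge0}a_n\sum_k\vt_{n,k}\,\varphi_{n,k}(\om),\qquad a_n=2^{-2bn^2}.
\end{equation}
Under the measure $\PP$ on the parameter space $\Theta$, the coefficients $\vt_{n,k}\in[0,1]$ are independent and uniformly distributed.

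\subsection{Lattice cubes}
Distances in $\Z^d$ and $\Omega$ refer to the max-norm. For $\ell\ge1$ let
\[
\Lambda_\ell(x)=\{z\in\Z^d:\ |z-x|<\ell\},\qquad\text{so that }\Lambda_1(x)=\{x\}.
\]
We write $H_\Lambda$ for the restriction of $H$ to $\ell^2(\Lambda)$, and $\Sigma(\Lambda)$ for its spectrum.

\subsection{Conditions on the dynamical system}
The hypotheses of \cite{C14} are that, for some positive integers $A,C_A,A',C_{A'}$ and all $\om,\om'\in\Omega$,
\begin{align*}
&\UPA&&\dist(T^x\om,T^y\om)\ge C_A^{-1}|x-y|^{-A}&&(x\ne y),\\
&\DIV&&\dist(T^x\om,T^x\om')\le C_{A'}|x|^{A'}\dist(\om,\om')&&(x\ne0).
\end{align*}
The \emph{$(\ell,n)$-itinerary} of $\om$ records, for each $z\in\Lambda_\ell(0)$, the cube of $\cC_n$ containing $T^z\om$. Let $p(\ell,n)$ be the number of different itineraries as $\om$ ranges over $\Omega$.

In \cite{C14}, the role of \DIV{} is to prove Corollary 4.1, which amounts to a bound on $p(\ell,n)$ polynomial in $\ell$ and $2^n$. (We use the numbering of the arXiv version. The KAM proof relies on a statement of the same kind, \cite[Proposition 2.1]{C22}.) The argument shows that, for each single $z$, the image of a small cube under $T^z$ meets at most $2^\nu$ dyadic cubes. However, one partition has to serve all $z$ at once, and the common refinement can be exponentially large in the number of sites. We need much less than a polynomial bound, namely that for some $K$
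\[
\ENT\qquad p(\ell,n)\le e^{K(\ell+n)}\qquad(\ell,n\ge1).
\]

\subsection{Main results}

\begin{theorem}\label{thm:main}
Assume \UPA{} and \ENT. There is $g_0=g_0(A,C_A,K,b,d,\nu)$ such that for each $g\ge g_0$ there is a set $\Theta^{(\infty)}(g)\subset\Theta$ with
\[
\PP\{\Theta^{(\infty)}(g)\}\ge1-g^{-1/6},
\]
for which the following holds. If $\vt\in\Theta^{(\infty)}(g)$, then for \textbf{every} $\om\in\Omega$:
\begin{enumerate}[\rm(A)]
\item the spectrum of $H(\om;\vt)$ is pure point and simple;
\item for each $x\in\Z^d$ there is, up to a phase factor, exactly one normalized eigenfunction $\psi_x$ with $|\psi_x(x)|^2>1/2$, and the $\psi_x$ form an orthonormal basis;
\item $|\psi_x(y)|\le e^{-m|y-x|}$ for all $x,y\in\Z^d$, where $m=\frac13\ln g$.
\end{enumerate}
The same is true under \UPA{} and \DIV{} alone if $d=1$, or if $\nu=1$, or if the maps $T^x$ are affine (for instance, shifts or skew shifts). In these cases $K$ depends only on $A',C_{A'},d,\nu$.
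\end{theorem}

For comparison, \cite{C14} takes $b$ large, bounds the excluded measure by $e^{-c\sqrt{\ln g}}$, and obtains simplicity in a separate theorem after excluding further parameters.

\begin{theorem}\label{thm:counter}
Let $d=2$, $\nu=4$ and $b>0$. There are a smooth volume-preserving action $T$ satisfying \UPA{} and \DIV, and a set $\mathcal A\subset\Theta$ with $\PP\{\mathcal A\}>0$, with the following property. For $\vt\in\mathcal A$ and $g\ge1000/a_1$, there is no $m>0$ such that \textup{(B)} and the bound in \textup{(C)} hold for all $\om\in\Omega$.
\end{theorem}

As $\mathcal A$ does not depend on $g$, this contradicts \cite[Theorem 1]{C14}. The action is not ergodic, and ergodicity is expressly not required in \cite{C14}. Theorem \ref{thm:counter} is proved in Section \ref{sec:counter}, which is not used in the proof of Theorem \ref{thm:main}.

\subsection{Origin of the ideas}
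The general plan is that of \cite{C14}: exclude parameters so that nearby disjoint cubes have separated spectra for all $\om$, and then argue deterministically. We also take from there the conditioning on one generation of coefficients, the reduction to finitely many phases, and the count of centers by Parseval's identity. Lemma \ref{lem:wegner} is a Wegner bound \cite{W}, proved by the diagonal shift of Stollmann \cite{S}.

Slowly decreasing decay rates, and the principle that two disjoint cubes cannot resonate at one energy, come from Multi-Scale Analysis \cite{FMSS,DK}. Elgart and Klein \cite{EK} earlier avoided Green functions by using truncated eigenfunctions as approximate eigenvectors. Lemma \ref{lem:peak} is a discrete case of Ekeland's variational principle \cite{E}. The induction on peaks (Proposition \ref{prop:ind}), which is the main simplification, and the counterexample are new to the best of our knowledge.

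\section{Counting the itineraries}\label{sec:count}

The following lemma reduces the last assertion of Theorem \ref{thm:main} to the first.

\begin{lemma}\label{lem:ent}
Assume \DIV. If $d=1$, or $\nu=1$, or all $T^x$ are affine, then \ENT{} holds with $K=K(A',C_{A'},d,\nu)$.
\end{lemma}

\begin{proof}
Cut $\Omega$ into $M^\nu$ cubes $Q$ of side $1/M$, where $M=2^{n+2}C_{A'}\ell^{A'}$. For $z\in\Lambda_\ell(0)$, each coordinate of $T^z$ lifts on $Q$ to a continuous real function $f$, whose oscillation is at most $2^{-n-2}$ by \DIV. The dyadic interval of length $2^{-n}$ containing $f(\om)$ is therefore decided by one inequality $f(\om)\ge c$. So on $Q$ the itinerary is decided by $J=\nu(2\ell-1)^d$ inequalities.

If $d=1$, these have at most $2^J=2^{\nu(2\ell-1)}$ joint outcomes. If $\nu=1$, the maps $T^z$ are circle homeomorphisms, so each $f$ is monotone and there are at most $J+1$ outcomes. In the affine case the inequalities define $J$ half-spaces of $\R^\nu$, which give at most $(J+1)^\nu$ outcomes. In each case, multiplying by $M^\nu$ gives \ENT.
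\end{proof}

\section{Separation of local spectra}\label{sec:sep}

Every integer $\ell\ge1$ will be a scale. Put $m=\frac13\ln g$ and
\begin{equation}\label{eq:scales}
L_\ell=3(\ell+1)^3,\qquad \eta_\ell=2d(2\ell)^d\,e^{(3-\ell)m}=2d(2\ell)^d\,g\,e^{-m\ell}.
\end{equation}
We aim at the following property of an operator $H$.

\smallskip
\SEP\quad\emph{For every $\ell\ge1$, if $\Lambda_\ell(x)$ and $\Lambda_\ell(y)$ are disjoint and $|x-y|\le L_\ell$, then}
\[
\dist\big(\Sigma(\Lambda_\ell(x)),\Sigma(\Lambda_\ell(y))\big)>2\eta_\ell.
\]

In this section we assume \UPA, \ENT{} and $m\ge1$. The letter $C$ denotes constants depending only on $A,C_A,K,b,d,\nu$. Call $y$ \emph{admissible} at scale $\ell$ if $|y|\le L_\ell$ and $\Lambda_\ell(y)\cap\Lambda_\ell(0)=\varnothing$. For such $y$, let $D_{\ell,y}(\om;\vt)$ be the distance between the spectra of $H(\om;\vt)$ in these two cubes.

\subsection{A Wegner-type bound for one phase}

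\begin{lemma}\label{lem:wegner}
For every $\om\in\Omega$, admissible $y$ and $\varepsilon>0$,
\[
\PP\{D_{\ell,y}(\om;\vt)\le\varepsilon\}\le e^{C\ell}\,\varepsilon/g.
\]
\end{lemma}

\begin{proof}
Write $\Lambda=\Lambda_\ell(0)$ and $\Lambda'=\Lambda_\ell(y)$. Let $n$ be the least integer with $2^n\ge C_A(2L_\ell)^A$. Then $n\le C\ln(\ell+1)$, so $a_n^{-1}\le e^{C\ell}$. The set $\Lambda\cup\Lambda'$ has diameter at most $2L_\ell$. By \UPA, the points $T^z\om$, $z\in\Lambda\cup\Lambda'$, lie in different cubes of $\cC_n$.

Condition on all coefficients except those $\vt_{n,k}$ whose cube contains a point $T^z\om$ with $z\in\Lambda$. This fixes $\Sigma(\Lambda')$. The potential on $\Lambda$ becomes a vector $W$ uniformly distributed in a cube $Q\subset\R^\Lambda$ of side $s=ga_n$.

The $i$-th eigenvalue of $H_\Lambda$ satisfies $E_i(W+t\mathbf 1)=E_i(W)+t$. Every point of $Q$ has the form $W'+t\mathbf 1$ with $W'$ in one of the $|\Lambda|$ lower faces of $Q$, and for each face the map $(W',t)\mapsto W'+t\mathbf 1$ preserves volume. Hence, for fixed $E'$, the event $|E_i-E'|\le\varepsilon$ has conditional probability at most $2\varepsilon|\Lambda|/s$. Summing over $i$ and over $E'\in\Sigma(\Lambda')$ gives the bound $2\varepsilon|\Lambda|^3/(ga_n)$.
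\end{proof}

\subsection{All phases and all scales}

\begin{prop}\label{prop:sep}
For $g$ large enough there is a set $\Theta^{(\infty)}(g)$ of probability at least $1-g^{-1/6}$ such that $H(\om;\vt)$ satisfies \SEP{} for all $\vt\in\Theta^{(\infty)}(g)$ and all $\om\in\Omega$.
\end{prop}

\begin{proof}
Fix $\ell$ and an admissible $y$. Let $N\ge1$ be the least integer with $\sum_{n\ge N}a_n\le e^{-m\ell}$. Since this sum is at most $Ca_N$, we have $N\le C\sqrt{m\ell}$. The terms of \eqref{eq:v} with $n<N$ are constant on each cube of $\cC_N$. So $gv$ oscillates on such a cube by at most $2ge^{-m\ell}\le\eta_\ell$.

Sort the phases $\om$ according to the $(\ell,N)$-itineraries of $\om$ and of $T^y\om$. There are at most $p(\ell,N)^2$ classes, and they do not depend on $\vt$. For two phases in one class, the potentials differ by at most $\eta_\ell$ on $\Lambda_\ell(0)\cup\Lambda_\ell(y)$. By the min-max principle, the two values of $D_{\ell,y}$ differ by at most $2\eta_\ell$.

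Pick one phase in each class, and exclude $\vt$ if $D_{\ell,y}\le4\eta_\ell$ at one of these phases. For the remaining $\vt$ we have $D_{\ell,y}>2\eta_\ell$ on all of $\Omega$. By Lemma \ref{lem:wegner} and \ENT, the measure excluded for all admissible $y$ together is at most
\[
(2L_\ell+1)^d\,e^{2K(\ell+N)}\,e^{C\ell}\,\frac{4\eta_\ell}{g}
\le\exp\big(C\ell+C\sqrt{m\ell}-m\ell\big)\le e^{-2m\ell/3},
\]
provided $m\ge C$. For large $m$, the sum over $\ell\ge1$ is at most $e^{-m/2}=g^{-1/6}$. This gives \SEP{} for $x=0$ and every $\om$. Replacing $\om$ by $T^x\om$ gives it for every $x$.
\end{proof}

\section{Scale induction for peaks}\label{sec:peaks}

In this section and the next, $H=\Delta+W$ is any operator with a bounded real potential that satisfies \SEP. We fix $E\in\R$ and a polynomially bounded solution $\psi\not\equiv0$ of $H\psi=E\psi$.

\begin{definition}
Let $\mu>0$. A site $x$ is a \emph{$\mu$-peak} of $\psi$ if
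\[
|\psi(z)|\le e^{\mu|z-x|}\,|\psi(x)|\qquad\text{for all }z\in\Z^d.
\]
\end{definition}

At a peak $\psi(x)\ne0$, and a $\mu$-peak is also a $\mu'$-peak for every $\mu'>\mu$. The definition only limits the growth of $\psi$ away from $x$. Nevertheless, the peaks control its decay.

\begin{lemma}\label{lem:peak}
For every $w\in\Z^d$ and $\mu>0$ there is a $\mu$-peak $u$ with
\[
|\psi(w)|\le e^{-\mu|w-u|}\,|\psi(u)|.
\]
\end{lemma}

\begin{proof}
The function $z\mapsto e^{-\mu|z-w|}|\psi(z)|$ tends to zero at infinity, so it has a maximum point $u$. For every $z$,
\[
|\psi(z)|\le e^{\mu(|z-w|-|u-w|)}|\psi(u)|\le e^{\mu|z-u|}|\psi(u)|.
\]
Thus $u$ is a $\mu$-peak, and the first inequality with $z=w$ is the required bound.
\end{proof}

It is therefore enough to show that there is only one $m$-peak. We approach $m$ through the rates $\mu_\ell=m(1+1/\ell)$.

\begin{prop}\label{prop:ind}
For every $\ell\ge1$, distinct $\mu_\ell$-peaks are more than $L_\ell$ apart.
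\end{prop}

\begin{proof}
We use induction on $\ell$. Let $x$ be a $\mu_\ell$-peak.

\smallskip\noindent
\textbf{Step 1. Decay near a peak.} We claim that
\begin{equation}\label{eq:sphere}
|\psi(w)|\le e^{(3-\ell)m}\,|\psi(x)|\qquad\text{if }|w-x|=\ell.
\end{equation}
For $\ell=1$ this follows from the definition, since $\mu_1=2m$. Let $\ell\ge2$, and let $u$ be the $\mu_{\ell-1}$-peak that Lemma \ref{lem:peak} assigns to $w$. If $u=x$, then $|\psi(w)|\le e^{-m\ell}|\psi(x)|$. Otherwise $u$ and $x$ are distinct $\mu_{\ell-1}$-peaks, so $r=|u-x|>3\ell^3$ by the induction hypothesis. Since $|w-u|\ge r-\ell$ and $|\psi(u)|\le e^{\mu_\ell r}|\psi(x)|$,
\[
\frac{|\psi(w)|}{|\psi(x)|}\le e^{-\mu_{\ell-1}(r-\ell)+\mu_\ell r}
\le\exp\Big(2m\ell-\frac{mr}{\ell(\ell-1)}\Big)\le e^{-m\ell}.
\]
This proves \eqref{eq:sphere}.

\smallskip\noindent
\textbf{Step 2. A peak is a resonance.} Let $\phi$ be the restriction of $\psi$ to $\Lambda=\Lambda_\ell(x)$. At each site of $\Lambda$, the value of $(E-H_\Lambda)\phi$ is a sum of at most $2d$ terms $\psi(w)$ with $|w-x|=\ell$. By \eqref{eq:sphere} and \eqref{eq:scales},
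\[
\|(E-H_\Lambda)\phi\|\le\eta_\ell\,|\psi(x)|\le\eta_\ell\,\|\phi\|.
\]
Hence $\dist(E,\Sigma(\Lambda_\ell(x)))\le\eta_\ell$.

\smallskip\noindent
\textbf{Step 3. Two peaks are far apart.} Let $y\ne x$ be another $\mu_\ell$-peak. The cubes $\Lambda_\ell(x)$ and $\Lambda_\ell(y)$ are disjoint: for $\ell=1$ they are distinct points, and for $\ell\ge2$ the induction hypothesis gives $|x-y|>3\ell^3$. By Step 2, their spectra are within $2\eta_\ell$ of each other. So \SEP{} forces $|x-y|>L_\ell$.
\end{proof}

An $m$-peak is a $\mu_\ell$-peak for every $\ell$, so there is at most one. By Lemma \ref{lem:peak} there is exactly one, say $\hat x$, and
\begin{equation}\label{eq:decay}
|\psi(w)|\le e^{-m|w-\hat x|}\,|\psi(\hat x)|\qquad\text{for all }w\in\Z^d.
\end{equation}

\section{Uniform localization, unimodality and simplicity}\label{sec:loc}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $g$ so large that Proposition \ref{prop:sep} applies and
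\[
\rho:=\sum_{z\ne0}e^{-2m|z|}<\tfrac12.
\]
Let $\vt\in\Theta^{(\infty)}(g)$ and $\om\in\Omega$. Then $H=H(\om;\vt)$ satisfies \SEP.

\emph{Pure point spectrum.} Shnol's theorem \cite[Section 7.1]{K} states that, outside a set of energies whose spectral projection is zero, the equation $H\psi=E\psi$ has a nonzero polynomially bounded solution. By \eqref{eq:decay}, every such solution lies in $\ell^2$. So the spectral measures are carried by the countable set of eigenvalues, and $H$ has an orthonormal eigenbasis.

\emph{Unimodality.} If $\psi$ is a normalized eigenfunction, \eqref{eq:decay} gives
\[
|\psi(w)|\le e^{-m|w-\hat x|},\qquad|\psi(\hat x)|^2\ge1-\rho>\tfrac12.
\]
We call $\hat x$ the center of $\psi$. It is the only site where $|\psi|^2>1/2$. By Bessel's inequality, two orthonormal eigenfunctions have different centers.

\emph{Simplicity.} The center is a locally constant function on the unit sphere of an eigenspace, and this sphere is connected. So all its elements have the same center, and it contains no orthonormal pair.

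\emph{Every site is a center.} If $x$ were the center of no element of the eigenbasis $\{\psi_k\}$, then, the centers being distinct, Parseval's identity would give
\[
1=\sum_k|\psi_k(x)|^2\le\rho,
\]
which is false. This proves (A), (B) and (C). The last assertion of the theorem follows from Lemma \ref{lem:ent}.
\end{proof}

\section{The counting hypothesis cannot be omitted}\label{sec:counter}

We now prove Theorem \ref{thm:counter}. A smooth action can keep a long piece of an orbit near a discontinuity of the hull and choose a side at each site separately. For $d=2$ this freedom suffices to tune two distant sites into resonance. The tuning is a version of Kakeya's greedy construction of subsums of a series.

\subsection{A resonant pair of sites}

\begin{lemma}\label{lem:well}
Let $G\ge1000$, and let $W_0,W_1,W_2:\Z^2\to\R$ satisfy $|W_i-iG|\le G/10$. There exist sites $x,y$, as far apart as we wish, and a potential $W$ with $W(z)\in\{W_0(z),W_1(z),W_2(z)\}$ for all $z$, such that every normalized eigenfunction $\psi$ of $H=\Delta+W$ with $|\psi(x)|^2\ge1/2$ has $|\psi(y)|>1/8$.
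\end{lemma}

\begin{proof}
\textbf{Step 1. Elimination of the other sites.} We take $x$ and $y=x+(R,0)$ on the horizontal axis, with $R\ge2$, and put $Z=\Z^2\setminus\{x,y\}$. We consider only potentials with $W=W_2$ on $\{x,y\}$ and $W(z)\in\{W_0(z),W_1(z)\}$ on $Z$, and only energies $E\in I=[1.8G,2.2G]$.

On $Z$ we have $G/2\le E-W\le3G$. So $\Gamma=(E-H_Z)^{-1}$ has norm at most $4/G$. By the Neumann series, its kernel is a sum over nearest-neighbor paths in $Z$, where each visit to a site $z$ carries the positive weight $(E-W(z))^{-1}$. For $u\in\{x,y\}$ let
\[
h_u=\delta_u+\Gamma\Delta\delta_u,\qquad F_u(E)=E-W(u)-(\Delta h_u)(u),
\]
and let $\tau(E)=(\Delta h_x)(y)=(\Delta h_y)(x)$. The path sum and the equation $(E-W)h_u=\Delta h_u$ on $Z$ give
\begin{equation}\label{eq:h}
0\le h_u(z)\le(8/G)^{|z-u|_1},\qquad h_u(z)\ge\frac{h_u(z')}{3G},
\end{equation}
for $z\in Z$ and every neighbor $z'$ of $z$. Here $|\cdot|_1$ is the $\ell^1$-norm. Consequently
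\begin{equation}\label{eq:tau}
\tau(E)\ge\tau_0:=(3G)^{-R}.
\end{equation}
Since $(\Delta h_u)(u)=\langle\Delta\delta_u,\Gamma\Delta\delta_u\rangle$, we also have
\begin{equation}\label{eq:F}
|F_u(E)-E+W(u)|\le1,\qquad F_u'(E)=1+\|\Gamma\Delta\delta_u\|^2\in[1,2].
\end{equation}

\smallskip\noindent
\textbf{Step 2. Raising one site.} To \emph{raise} $z\in Z$ is to replace $W_0(z)$ by $W_1(z)$. This adds some $\kappa\in[0.8G,1.2G]$ to $W(z)$. Marking the new objects by tildes, we get from the resolvent identity
\[
\tilde h_u=h_u+\kappa\,h_u(z)\,\tilde\Gamma\delta_z,\qquad F_u-\tilde F_u=\kappa\,h_u(z)\,\tilde h_u(z).
\]
So $\tilde h_u\ge h_u$ everywhere, and $\tilde h_u(z)\le6h_u(z)$. With $q_u(z)=8G\,h_u(z)^2$, it follows that
\begin{equation}\label{eq:drop}
q_u(z)/10\le F_u-\tilde F_u\le q_u(z).
\end{equation}

\smallskip\noindent
\textbf{Step 3. Choice of $x$, $y$ and $E$.} Put $M=9G^2$, choose an integer $J$ with $(1-\frac1{10M})^J\le1/M$, and set $D=M^{-J}$. These numbers depend only on $G$. Start from $W=W_0$ on $Z$.

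The path sums converge geometrically, uniformly on $I$. So there is $r$ such that, for $R>r$, paths with more than $r$ sites contribute at most $D/16$ to $F_u$. The rest of $F_u$ is a fixed continuous function of $E$, of $W_2(u)$ and of the values of $W_0$ within distance $r$ of $u$. These data range over a compact set. By the pigeonhole principle we can choose $x,y$ on the axis, with $R$ as large as we wish, so that $|F_x-F_y|\le D/4$ on $I$. Since $G>192$, we may also require
\[
\varepsilon:=J(8/G)^{2R}\le\min(\tau_0,D/8).
\]
By \eqref{eq:F} there is $E\in I$ with $F_x(E)=D/2$. Then $F_y(E)\in[D/4,3D/4]$. We fix this $E$.

\smallskip\noindent
\textbf{Step 4. Tuning.} Consider the $J$ rays $\{x+(-k,j):k\ge0\}$, $1\le j\le J$. By \eqref{eq:h}, along each ray $q_x$ starts above $D$, tends to zero, and drops by a factor of at most $M$ at each move. Hence, as long as $0<F_x\le D$, each ray contains a \emph{candidate}, that is, a site $z$ with
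\[
F_x/M<q_x(z)\le F_x.
\]
We repeatedly raise a candidate that has not been raised before. By \eqref{eq:drop}, each such operation keeps $F_x$ nonnegative and multiplies it by at most $1-\frac1{10M}$.

An unraised candidate always exists. Indeed, $q_x$ never decreases during the process, while $J$ operations divide $F_x$ by at least $M$. So a site raised $J$ or more operations ago has $q_x>F_x$ and is not a candidate. Thus at most $J-1$ of the candidates have been raised.

After finitely many operations we reach $0\le F_x\le\tau_0$. By \eqref{eq:h} and \eqref{eq:drop}, the total decrease of $F_y$ is at most
\[
8GJ\sum_{k\ge0}(8/G)^{2(R+k+1)}\le\varepsilon,
\]
so we still have $0<F_y\le D$. Now tune $F_y$ in the same way on the rays $\{y+(k,j):k\ge0\}$. This lowers $F_x$ by at most $\varepsilon$. The resulting potential $W$ satisfies
\begin{equation}\label{eq:tuned}
|F_x(E)|\le\tau_0,\qquad|F_y(E)|\le\tau_0.
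\end{equation}

\smallskip\noindent
\textbf{Step 5. Conclusion.} Let $H\psi=\lambda\psi$ with $\|\psi\|=1$ and $|\psi(x)|^2\ge1/2$. Then $|\psi|$ is maximal at $x$, so $|\lambda-W(x)|\le4$ and $\lambda\in I$. The equation on $Z$ gives $\psi=\psi(x)h_x+\psi(y)h_y$, with $h_x,h_y$ taken at energy $\lambda$. Writing $\tau=\tau(\lambda)$, the equations at $x$ and $y$ become
\[
F_x(\lambda)\psi(x)=\tau\psi(y),\qquad F_y(\lambda)\psi(y)=\tau\psi(x).
\]
The first gives $|F_x(\lambda)|\le\tau$. By \eqref{eq:tau}, \eqref{eq:F} and \eqref{eq:tuned}, we get $|\lambda-E|\le2\tau$ and then $|F_y(\lambda)|\le5\tau$. The second equation now gives $|\psi(y)|\ge|\psi(x)|/5>1/8$.
\end{proof}

\subsection{The dynamical system. Proof of Theorem \ref{thm:counter}}
Write points of $\T^4$ as $(t,t',s)$ with $s=(s_1,s_2)\in\T^2$. Let $\alpha=(2^{1/3},2^{2/3})$. The norm of a nonzero algebraic integer is at least $1$ in modulus, so $\dist(\alpha\cdot z,\Z)\ge c|z|^{-2}$ for $z\in\Z^2\setminus\{0\}$.

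Choose maps $\sigma_i:\Z^2\to\{-1,1\}^2$, $i\ge1$, such that every map $\Z^2\to\{-1,1\}^2$ is the pointwise limit of a subsequence. Choose smooth functions $f_i:\T\to\R^2$ and $\chi_i:\T\to\R$ with
\[
f_i(\alpha\cdot z)=\sigma_i(z)\quad(|z|\le i),\qquad\chi_i(2^{-j})=\delta_{ij}\quad(j\ge1).
\]
Take $0<\varepsilon_i\le2^{-i}$ so small that $f(t,t')=\sum_i\varepsilon_i\chi_i(t')f_i(t)$ converges in $C^\infty$, and define
\[
T^z(t,t',s)=\big(t+\alpha\cdot z,\ t',\ s+f(t+\alpha\cdot z,t')-f(t,t')\big).
\]
This is a smooth volume-preserving action. The first coordinate gives \UPA. The maps $T^z$ are uniformly Lipschitz, which gives \DIV.

Put $s^*=(\frac12,\frac14)$ and $\om_i=(0,2^{-i},s^*+\varepsilon_i\sigma_i(0))$. Then
\begin{equation}\label{eq:orbit}
T^z\om_i=\big(\alpha\cdot z,\ 2^{-i},\ s^*+\varepsilon_i\sigma_i(z)\big)\qquad(|z|\le i).
\end{equation}
In particular $p(\ell,2)\ge4^{(2\ell-1)^2}$, so \cite[Corollary 4.1]{C14} fails for this action.

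For $\xi\in\{-1,1\}^2$, the limit
\[
w_\xi(z)=\lim_{i\to\infty}v\big((\alpha\cdot z,2^{-i},s^*+\varepsilon_i\xi);\vt\big)
\]
exists, because for each $n$ the argument eventually stays in one cube of $\cC_n$. By \eqref{eq:orbit}, each potential $z\mapsto g\,w_{\sigma(z)}(z)$, with $\sigma$ arbitrary, is a pointwise limit of the potentials of $H(\om_i;\vt)$ along a subsequence.

Let $\mathcal A$ be the event that
\begin{itemize}
\item $\vt_{1,k}\le1/20$ for the cubes of $\cC_1$ on which $s_1<1/2$;
\item $\vt_{1,k}\ge19/20$ for the other cubes of $\cC_1$;
\item $\sum_{n\ge2}a_n\max_k\vt_{n,k}\le a_1/20$.
\end{itemize}
Since $\sum a_n<\infty$, these conditions hold once finitely many coefficients lie in suitable intervals. So $\PP\{\mathcal A\}>0$.

The sign $\xi_1$ selects the kind of cube of $\cC_1$, and changing $\xi_2$ reverses the sign of the wavelet within that cube. So for $\vt\in\mathcal A$ and each $z$, among the four numbers $(w_\xi(z)-\vt_{0,1})/a_1$ there is one within $1/10$ of each of $-1$, $0$ and $1$. Up to a common additive constant, the corresponding values $g\,w_\xi(z)$ define $W_0,W_1,W_2$ as in Lemma \ref{lem:well}, with $G=ga_1$.

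Suppose that (B) and the bound in (C) hold for all $\om$ with some $m>0$. Take $x,y,W$ from Lemma \ref{lem:well} with $e^{-m|x-y|}<1/8$. Choose a subsequence of the $\om_i$ along which the potentials converge pointwise to $W$, up to that constant. The eigenfunctions $\psi_x$ of $H(\om_i;\vt)$ are dominated by $e^{-m|\cdot-x|}$, and their eigenvalues are bounded. So a further subsequence converges in $\ell^2$ to a normalized eigenfunction $\psi$ of $\Delta+W$. (This stability of uniform localization under limits is familiar from \cite{RJLS}.) The limit satisfies $|\psi(x)|^2\ge1/2$ and $|\psi(y)|<1/8$, contradicting Lemma \ref{lem:well}.\qed

\end{document}
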